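\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\drift}{\operatorname{drift}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\title{\bf The weak convergence order of Euler schemes\\ for the multi-asset Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
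We analyze the bias of Euler schemes for the Heston model with $d$ assets and $2d$ correlated Brownian motions. Let $\nu$ be the smallest Feller index of the variance processes. If $\nu>1/2$, we prove that the log-prices of the full truncation Euler scheme converge with order one in total variation, for every positive definite correlation matrix. If $\nu\le 1/2$, we obtain every order below $\nu+1/2$ under an explicit upper bound on the correlations between the variances. The threshold $1/2$ is sharp: for two assets and $\nu$ in an interval below $1/2$, we give examples in which the order is exactly $\nu+1/2$. The main tool is a set of derivative estimates for the Kolmogorov PDE of this non-affine model.

\medskip
\noindent\textsf{{\bf Key words: }\em multi-asset Heston model, correlated CIR processes, full truncation Euler scheme, total variation, Kolmogorov PDE, lower error bounds}
\end{abstract}

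\section{Introduction and Main Results}

In the multi-asset Heston model each of $d$ prices $S^i=\exp(X^i)$ follows the dynamics of \cite{Heston}:
\begin{equation}\label{model}
\begin{aligned}
dX^i_t&=\Big(\mu_i-\frac12V^i_t\Big)dt+\sqrt{V^i_t}\,dB^i_t,\\
dV^i_t&=\kappa_i(\theta_i-V^i_t)\,dt+\sigma_i\sqrt{V^i_t}\,dW^i_t,
\end{aligned}
\qquad t\in[0,T],\quad i=1,\dots,d.
\end{equation}
Here $\kappa_i,\theta_i,\sigma_i>0$ and $\mu_i\in\R$, and $x_0\in\R^d$, $v_0\in(0,\infty)^d$ are fixed initial values. The process $(W^1,\dots,W^d,B^1,\dots,B^d)$ is a Brownian motion whose correlation matrix $\Gamma$ is positive definite. For $i,j\le d$ we write $\rho_{ij}=\Gamma_{ij}$ for the correlation of $W^i$ and $W^j$. The Feller indices and their minimum are
$$\nu_i=\frac{2\kappa_i\theta_i}{\sigma_i^2},\qquad \nu=\min_{i=1,\dots,d}\nu_i .$$

Prices of basket options and similar contracts have the form $\E[f(X_T)]$, where $f$ usually has kinks or jumps. For $d=1$ they can be computed by Fourier inversion or by exact simulation \cite{BK}. Once different assets are correlated, the covariance matrix of \eqref{model} contains the terms $\sqrt{V^iV^j}$. The model is then not affine, and neither method applies. Altmayer and Neuenkirch \cite{AN17} name this situation as one of the reasons for studying discretizations of the Heston model. To our knowledge, the existing bounds for the bias are of three kinds:
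\begin{itemize}
\item[(i)] weak rates for one asset or one CIR process and smooth test functions, see e.g.\ \cite{Alf05,Alf10,BD,AN17,MN1,PC};
\item[(ii)] weak order one for one asset and bounded measurable test functions, for a drift-implicit Milstein scheme with $\nu>9/2$, see \cite{Alt};
\item[(iii)] strong rates, which can be applied to each asset separately. For the full truncation Euler scheme and Lipschitz payoffs they give every order below $\min\{\nu,1\}/2$, see \cite{MN2}.
\end{itemize}
Only (iii) covers correlated assets. The weak error analyses rest on regularity results for the Kolmogorov PDE of one asset, and the coefficients $\sqrt{v_iv_j}$ destroy this regularity.

Let $h=T/N$ and $t_k=kh$. We consider the schemes
\begin{equation}\label{scheme}
\begin{aligned}
v^i_{k+1}&=\pi\Big(v^i_k+\kappa_i\big(\theta_i-(v^i_k)^+\big)h+\sigma_i\sqrt{(v^i_k)^+}\,\big(W^i_{t_{k+1}}-W^i_{t_k}\big)\Big),\\
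x^i_{k+1}&=x^i_k+\Big(\mu_i-\frac12(v^i_k)^+\Big)h+\sqrt{(v^i_k)^+}\,\big(B^i_{t_{k+1}}-B^i_{t_k}\big).
\end{aligned}
\end{equation}
The choice $\pi(z)=z$ is the full truncation Euler (FTE) scheme of Lord, Koekkoek and van Dijk \cite{LKD}, which is our main object. The choices $\pi(z)=|z|$ and $\pi(z)=z^+$ are the symmetrized (SE) and the absorbed (AE) Euler scheme. We measure the bias in total variation:
$$e(N)=\sup\Big\{\big|\E[f(x_N)]-\E[f(X_T)]\big|\;:\;f\colon\R^d\to[-1,1]\text{ measurable}\Big\}.$$
For small Feller indices we will use the condition
\begin{equation}\tag{C}\label{C}
3\rho_{ij}<1+2(\nu_i+\nu_j)\qquad\text{for all } 1\le i<j\le d .
\end{equation}
It involves only the correlations between the variances. It holds for a pair $i,j$ whenever $\rho_{ij}\le1/3$ or $\nu_i+\nu_j\ge1$, so it is automatic if $\nu\ge1/2$.

\begin{theorem}\label{thm:main}
Consider the FTE scheme.

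(i) If $\nu>1/2$, then
$$\sup_{N\ge1}\,N\,e(N)<\infty .$$
Moreover, $\lim_{N\to\infty}N\big(\E[f(x_N)]-\E[f(X_T)]\big)$ exists for every bounded measurable $f$.

(ii) If $\nu\le1/2$ and \eqref{C} holds, then
$$\lim_{N\to\infty}N^{\alpha}e(N)=0\qquad\text{for all }\alpha<\nu+\frac12 .$$
\end{theorem}

Thus order one requires neither the Feller condition nor any regularity of the payoff. The second theorem shows that the loss of order below $\nu=1/2$ really occurs.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\nu_*\in(0,1/2)$ with the following property. Let $d=2$, and let both assets have the same parameters and initial values, with $\nu\in[\nu_*,1/2)$. Let $W^1$, $W^2$ and $(B^1,B^2)$ be independent, and let $B^1,B^2$ have correlation $\varrho\ne0$. Then the FTE scheme satisfies
$$\lim_{N\to\infty}\frac{\log e(N)}{\log(1/N)}=\nu+\frac12 .$$
\end{theorem}

The loss is already visible in the covariance of the two log-prices, so it is not caused by irregular payoffs. Finally, the proof of Theorem \ref{thm:main} also gives a rate without condition \eqref{C}.

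\begin{proposition}\label{prop:all}
Each of the schemes FTE, SE and AE satisfies $\sup_N Ne(N)<\infty$ if $\nu>1$. If $\nu\le1$, each satisfies $N^\alpha e(N)\to0$ for all $\alpha<\nu$.
\end{proposition}

\begin{rmk}
The closest earlier work is that of Mickel and Neuenkirch \cite{MN1}. They obtain the rates of Proposition \ref{prop:all} for SE and AE, one asset and test functions in $C^6_{pol}$ (which may also depend on the variance). Their experiments suggest that the smoothness is not needed, and they point out that their argument does not cover FTE, whose variance becomes negative. Theorem \ref{thm:main} (i) is a counterpart of the theorem of Bally and Talay \cite{BT}, which requires smooth coefficients. For multilevel quadrature of discontinuous payoffs in Heston models see \cite{AN15}.
\end{rmk}

\begin{rmk}
For $d=1$ and smooth payoffs, the solution $u$ of the Kolmogorov PDE is smooth up to the boundary \cite{BCT}. For correlated square-root diffusions H\"older estimates are known \cite{ZD}, but these do not control derivatives. We show under \eqref{C} that $\partial_{v_i}\partial_{v_j}u$ grows at most like $(v_i+v_j)^{-1/2}$, up to an arbitrarily small power of the distance to the boundary. The proof uses a Lyapunov function for the product of two derivative flows, in which the singular correlation terms cancel. We handle the negative values of FTE by shifting the variance and correcting the shift to first order.

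Several ingredients are borrowed. The PDE approach to weak errors is due to Talay and Tubaro \cite{TT}. Conditioning on the variance path goes back at least to \cite{RT}. Lyapunov functions for the dependence on the initial value appear e.g.\ in \cite{CHJ}. That differentiation raises the Feller index is used in \cite{BD,BCT}. The Laplace recursion in Lemma \ref{lem:scheme} is adapted from \cite{BD,CR,MN1}.
\end{rmk}

\begin{rmk}
The upper bounds also hold for basket calls with non-negative weights. This follows from put-call parity, since $\E[\exp(x^i_N)]=\exp(x^i_0+\mu_iT)=\E[S^i_T]$; see \cite{AP} for the second equality.
\end{rmk}

\begin{rmk}
Some questions remain open. We do not know the exact order when \eqref{C} fails, nor whether $\nu+1/2$ is optimal for $\nu<\nu_*$. The mechanism behind Theorem \ref{thm:lower} needs two assets, and we claim no optimality for $d=1$.
\end{rmk}

\section{Examples}

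The four test models of \cite[Section 2]{MN1} have Feller indices of about $1.075$, $2.01$, $0.63$ and $0.36$. Table \ref{tab} lists the orders guaranteed for FTE when these models are combined into a basket. The entries are consequences of the theorems and not simulation results. Orders below one are rounded down and hold up to an arbitrarily small loss.

\begin{table}[htb]
\centering
\begin{tabular}{l c c c c}
\hline
Assets & $\nu$ & \cite{MN2}, Lipschitz $f$ & Theorem \ref{thm:main}, measurable $f$ & Restriction\\
\hline
Models 1, 2 & 1.075 & 0.50 & 1 & none\\
Models 1, 2, 3 & 0.63 & 0.31 & 1 & none\\
Models 1, 2, 3, 4 & 0.36 & 0.18 & 0.86 & $\rho_{34}\le0.99$\\
Copies of Model 4 & 0.36 & 0.18 & 0.86 & $\rho_{ij}\le0.81$\\
\hline
\end{tabular}
\caption{Proved orders of the bias}\label{tab}
\end{table}

\section{Auxiliary Results}

We replace $V^i_t$ by $4V^i_t/\sigma_i^2$ and $X^i_t$ by $2(X^i_t-x^i_0-\mu_it)/\sigma_i$, and we transform the schemes in the same way. This leaves $e(N)$ unchanged. With $b_i=\sigma_i/4$ the model becomes
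\begin{equation}\label{norm}
dX^i_t=-b_iV^i_t\,dt+\sqrt{V^i_t}\,dB^i_t,\quad X_0=0,\qquad dV^i_t=(2\nu_i-\kappa_iV^i_t)\,dt+2\sqrt{V^i_t}\,dW^i_t .
\end{equation}
The letters $C$ and $c$ stand for positive constants that vary between occurrences. They may depend on the model and on exponents that have been fixed. They never depend on $N$, on the payoff, on a variable starting point $v$, or on the parameters $\Lambda$ and $\eta$ introduced below. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and $\|\cdot\|$ for the supremum norm on $\R^d$ and the associated operator norm.

\subsection{Frequency decomposition of the payoff}

Since $\Gamma$ is positive definite and only distributions matter, we may assume that
$$B=B'+\sqrt{2c_0}\,B'',$$
where $c_0>0$ and $B''$ is a standard $d$-dimensional Brownian motion independent of the Brownian motion $(W,B')$. Let $\tau_xg=g(\cdot+x)$. For $a\in[0,\infty)^d$ let $G_a=\exp(c_0\sum_ia_i\partial_{x_i}^2)$ be the convolution with the centered Gaussian law of covariance $2c_0\operatorname{diag}(a)$.

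For $\Lambda\in\{2,4,8,\dots\}$ let $\cB_\Lambda$ be the Banach space of bounded continuous functions whose Fourier transform is supported in $\{\Lambda/2\le|\xi|\le2\Lambda\}$. For $\Lambda=1$ we use the ball $\{|\xi|\le2\}$ instead. These spaces are invariant under $\tau_x$, $G_a$ and $\partial_{x_i}$.

\begin{lemma}\label{lem:LP}
(i) For every bounded measurable $f$ there are $f_\Lambda\in\cB_\Lambda$ with $\|f_\Lambda\|\le C\|f\|$ such that the partial sums of $\sum_\Lambda f_\Lambda$ are uniformly bounded and converge to $f$ almost everywhere.

(ii) On $\cB_\Lambda$ we have $\|\partial_{x_i}\|\le C\Lambda$ and, for every $m\in\mathbb N$,
$$\|G_a\|\le C_m\big(1+\Lambda^2\min\{1,a_1,\dots,a_d\}\big)^{-m}.$$
\end{lemma}

\begin{proof}
Part (i) is the Littlewood--Paley decomposition, and the first bound in (ii) is Bernstein's inequality. Let $a_*=\min\{1,a_1,\dots,a_d\}$. Then $G_a$ is the composition of a contraction with $\exp(c_0a_*\Delta)$. For $\Lambda\ge2$ the latter has norm at most $C\exp(-c\Lambda^2a_*)$ on $\cB_\Lambda$. See \cite[Chapter 2]{BCD} for these facts. For $\Lambda=1$ it suffices that $\|G_a\|\le1$.
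\end{proof}

Let $A_s=\int_0^sV_t\,dt$, and let $X'$ be defined like $X$ with $B'$ in place of $B$. Conditioning on $(W,B')$ shows that every $\cB_\Lambda$-valued functional $F$ of $W$ with $\E\|F\|<\infty$ satisfies
\begin{equation}\label{cond}
\E[\tau_{X_s}F]=\E[\tau_{X'_s}G_{A_s}F],\qquad \big\|\E[\tau_{X_s}F]\big\|\le\E\big[\Theta_s\|F\|\big],\qquad\Theta_s:=\|G_{A_s}\| .
\end{equation}
Expectations of functions are taken pointwise in $x$. The same holds for the schemes, with $x_k$, $A^N_k=h\sum_{j<k}v_j^+$ and $\Theta^N_k=\|G_{A^N_k}\|$ in place of $X_s$, $A_s$ and $\Theta_s$.

\subsection{Properties of the variance process and its flow}

In order to differentiate with respect to the initial value, we add a repulsive drift. For $\eta\in[0,1]$ and $v\in(0,\infty)^d$ let $V=V^\eta$ solve
\begin{equation}\label{reg}
dV^i_s=\Big(2\nu_i-\kappa_iV^i_s+\frac{2\eta}{V^i_s}\Big)ds+2\sqrt{V^i_s}\,dW^i_s,\qquad V_0=v,
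\end{equation}
where the extra term is absent for $\eta=0$. We define $X,X',A,\Theta$ from this process and set $Y^i=\sqrt{V^i}$.

Let $\eta>0$. For each $n\in\mathbb N$ the drift of $(V^i)^{n}+(V^i)^{-n}$ is at most $C_{\eta,n}$ times this process. So $V^i$ stays positive and has all positive and negative moments. Moreover,
$$dY^i_s=\Big(\frac{\nu_i-1/2}{Y^i_s}+\frac{\eta}{(Y^i_s)^3}-\frac{\kappa_i}2Y^i_s\Big)ds+dW^i_s .$$
This equation has additive noise, and the derivative of its drift is bounded from above. Hence $V_s,X_s,X'_s,A_s$ are smooth functions of $v$ in every $L^q$. The norms of their derivatives grow at most polynomially in $|v|+\sum_i1/v_i$, with constants that depend on $\eta$. The next two lemmas provide bounds that do not depend on $\eta$.

\begin{lemma}\label{lem:CIR}
Let $q\ge1$, $m\in\mathbb N$ and $0<\vartheta<\nu$. Uniformly in $\eta\in[0,1]$, $s\in[0,T]$ and $v$,
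$$\|V_s\|_q\le C(1+|v|),\qquad \E\big[(V^i_s)^{-\vartheta}\big]\le Cv_i^{-\vartheta},\qquad\|\Theta_s\|_q\le C(1+\Lambda s)^{-m}.$$
Moreover, $X^\eta_s\to X^0_s$ in $L^1$ as $\eta\searrow0$.
\end{lemma}

\begin{proof}
We treat one component and drop its index. The first bound follows from It\^o's formula for $(1+V^2)^q$. The comparison theorem gives $V^\eta\ge V^0$, so we may take $\eta=0$ in the other two bounds. With $l=(1-e^{-\kappa s})/\kappa$, the Laplace transform of the CIR process is
\begin{equation}\label{laplace}
\E\big[e^{-\lambda V_s}\big]=(1+2\lambda l)^{-\nu}\exp\Big(-\frac{\lambda e^{-\kappa s}v}{1+2\lambda l}\Big)\le C\big(1+\lambda(v+s)\big)^{-\nu},
\end{equation}
where we used $e^{-z}\le C(1+z)^{-\nu}$. Integration against $\lambda^{\vartheta-1}d\lambda$ gives the second bound.

Let $\lambda\ge1/s$ and $\phi(t)=c\lambda(1-t/s)$. For small $c$ we have $-\phi'+\kappa\phi+2\phi^2\le\lambda^2$. Then $\exp(-\lambda^2A_t-\phi(t)V_t+2\nu\int_0^t\phi)$ is a supermartingale on $[0,s]$, and $\E[e^{-\lambda^2A_s}]\le e^{-c\nu\lambda s}$. Thus $\PP(s^2/A_s\ge z^2)\le e^{1-c\nu z}$ for $z\ge1$. The third bound now follows from Lemma \ref{lem:LP}.

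Finally, let $\vartheta=\min\{\nu,1\}/2$ and $\eta>0$. It\^o's formula for $V^{1-\vartheta}$ gives
$$\E\int_0^T\big(V_s^{-\vartheta}+\eta V_s^{-1-\vartheta}\big)ds\le C(1+v).$$
Since $\eta/V\le\eta^\vartheta(V^{-\vartheta}+\eta V^{-1-\vartheta})$, we get $\E|V^\eta_s-V^0_s|\le\E\int_0^T2\eta/V^\eta_t\,dt\le C(1+v)\eta^\vartheta$. The It\^o isometry yields the last claim.
\end{proof}

For $\eta>0$ put $J^i=\partial_{v_i}V^i$ and $I^i=\partial_{v_i}(X'^{\,i},A^i)$. Then $J^i_0=1$, $I^i_0=0$ and
$$dJ^i=J^i\Big(\frac{dW^i}{Y^i}-\Big(\kappa_i+\frac{2\eta}{(V^i)^2}\Big)ds\Big),\qquad dI^i=\Big(\frac{J^i}{2Y^i}\,dB'^{\,i}-b_iJ^i\,ds,\;J^i\,ds\Big).$$
We also need $M^i_s=(J^i_s)^2\exp(-\int_0^sdt/V^i_t)$, which satisfies
$$dM^i=M^i\Big(\frac{2\,dW^i}{Y^i}-\Big(2\kappa_i+\frac{4\eta}{(V^i)^2}\Big)ds\Big).$$
Part (ii) of the following lemma is where condition \eqref{C} enters.

\begin{lemma}\label{lem:flow}
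Let $\varepsilon>0$ be sufficiently small and $p=1+\varepsilon^2$. The following bounds hold uniformly in $s\in[0,T]$, $\eta\in(0,1]$ and $v$.
\begin{itemize}
\item[(i)] $\|I^i_s\|_p\le C(1+1/v_i)^\varepsilon$.
\item[(ii)] If \eqref{C} holds and $i\ne j$, then
$$\big\||I^i_s|\,|I^j_s|\big\|_p\le C\Big(1+\frac1{v_i}\Big)^\varepsilon\Big(1+\frac1{v_j}\Big)^\varepsilon\Big(1+\frac1{v_i+v_j}\Big)^{1/2}.$$
\item[(iii)] $\displaystyle\limsup_{\eta\searrow0}\int_0^T\big\|M^i_t\big((V^i_t)^{-3/2}+\eta(V^i_t)^{-3}\big)\big\|_p\,dt\le C(1+1/v_i)^{1/2+\varepsilon}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a positive It\^o process $P$ we write $\rate(P)=\drift(P)/P$, and we call the martingale part of $dP/P$ its relative noise. If $\rate(P)\le C-\phi$ with $\phi\ge0$, then localization gives
\begin{equation}\label{super}
\E[P_s]+\E\int_0^TP_t\phi_t\,dt\le C'P_0 .
\end{equation}

\emph{Step 1: two Lyapunov functions.} Let $\lambda=p-2\varepsilon\in(0,1)$ and $\Sigma=V^i+V^j$, and define
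$$U_i=(J^i)^p(1+1/V^i)^\varepsilon,\qquad H=(1+1/\Sigma)^{\lambda/2}.$$
We claim that, for some $\delta>0$,
\begin{equation}\label{lyap}
\rate(U_i)\le C-\frac\delta{V^i},\qquad\text{and under \eqref{C}}\qquad\rate(U_iU_jH)\le C-\frac\delta{V^i}-\frac\delta{V^j}.
\end{equation}
Both processes are increasing functions of $J$ and decreasing functions of $V$. So the terms containing $\eta$ contribute non-positively to their rates. The terms containing $\kappa_i,\kappa_j$ contribute at most a constant. We may therefore compute the rates as if $\eta=\kappa_i=\kappa_j=0$.

Then $\tilde U_i=(J^i)^p(V^i)^{-\varepsilon}$ has relative noise $\lambda\,dW^i/Y^i$ and rate $-\delta_i/V^i$, where
$$\delta_i=2\varepsilon(\nu_i-\varepsilon+p-1)-\frac{p(p-1)}2=2\varepsilon\nu_i+O(\varepsilon^2)>0 .$$
The process $\Sigma^{-\lambda/2}$ has relative noise $-\lambda(Y^idW^i+Y^jdW^j)/\Sigma$ and rate
$$\frac\lambda\Sigma\Big[\Big(1+\frac\lambda2\Big)\Big(1+\frac{2\rho_{ij}Y^iY^j}\Sigma\Big)-\nu_i-\nu_j\Big].$$
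The three covariations between these relative noises add up to
$$\frac{\lambda^2\rho_{ij}}{Y^iY^j}-\frac{\lambda^2}\Sigma\Big(2+\rho_{ij}\frac{Y^j}{Y^i}+\rho_{ij}\frac{Y^i}{Y^j}\Big)=-\frac{2\lambda^2}\Sigma .$$
Using $2Y^iY^j\le\Sigma$ we obtain
$$\rate\big(\tilde U_i\tilde U_j\Sigma^{-\lambda/2}\big)\le-\frac{\delta_i}{V^i}-\frac{\delta_j}{V^j}+\frac\lambda\Sigma\Big[\Big(1+\frac\lambda2\Big)(1+\rho_{ij}^+)-2\lambda-\nu_i-\nu_j\Big].$$
As $\varepsilon\searrow0$ the bracket tends to $(3\rho_{ij}^+-1-2\nu_i-2\nu_j)/2$, which is negative under \eqref{C}. The remaining factors $(1+V^i)^\varepsilon$, $(1+V^j)^\varepsilon$ and $(1+\Sigma)^{\lambda/2}$ have bounded rates, and their relative noises have bounded coefficients. They add at most $C(1+1/Y^i)$ to the first rate in \eqref{lyap} and at most $C(1+1/Y^i+1/Y^j)$ to the second. Young's inequality now gives \eqref{lyap} with $\delta=\min_i\delta_i/2$.

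\emph{Step 2: proof of (i) and (ii).} Let $R_i=|(J^i,I^i)|$ and $P_i=R_i^p$. Since $p\le2$, we have $R_i^{p-2}(J^i)^2\le(J^i)^p\le U_i$. The drift of $J^i$ is negative, so It\^o's formula gives
$$\drift(P_i)\le CP_i+C\frac{U_i}{V^i},\qquad\frac{d\langle P_i\rangle}{ds}\le C\frac{P_iU_i}{V^i},\qquad\frac{d\langle U_i\rangle}{ds}\le C\frac{U_i^2}{V^i}.$$
By \eqref{lyap}, the rate of $P_i+K_0U_i$ is bounded from above if $K_0$ is large. Then \eqref{super} proves (i). For the products we bound the covariations by the Cauchy--Schwarz and Young inequalities:
\begin{align*}
\drift(P_iP_j)&\le CP_iP_j+C\Big(\frac{P_iU_j}{V^j}+\frac{P_jU_i}{V^i}\Big),\\
\drift(P_iU_j)&\le CP_iU_j+C\frac{U_iU_j}{V^i}-\delta\frac{P_iU_j}{V^j}+C\Big(\frac{P_iU_j}{V^j}\cdot\frac{U_iU_j}{V^i}\Big)^{1/2}\\
&\le CP_iU_j+C\frac{U_iU_j}{V^i}-\frac\delta2\,\frac{P_iU_j}{V^j}.
\end{align*}
Recall that $H\ge1$. If we first choose $K_1$ large and then $K_2$ large, the rate of
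$$P_iP_j+K_1(P_iU_j+P_jU_i)+K_2U_iU_jH$$
is bounded from above. Now \eqref{super} proves (ii).

\emph{Step 3: proof of (iii).} We drop the index $i$ and set $\vartheta=\min\{\nu,1\}/2$. We have
$$\rate(M^pV^{-g})=-\frac{2g(\nu+2p-1-g)-2p(p-1)}V-\frac{(4p+2g)\eta}{V^2}+(g-2p)\kappa .$$
For $g\in[1/2,1+3\vartheta/2]$ and small $\varepsilon$ the first numerator is at least $\nu/8$. So \eqref{super} gives
$$\E\int_0^TM_t^p\big(V_t^{-g-1}+\eta V_t^{-g-2}\big)dt\le Cv^{-g}.$$
The choice $g=3p/2-1$ yields $\int_0^T\|M_tV_t^{-3/2}\|_p\,dt\le Cv^{1/p-3/2}\le C(1+1/v)^{1/2+\varepsilon}$. For $g=2p-1+\vartheta$ we have
$$\eta^pV^{-3p}=\eta^\vartheta V^{-g-1}(\eta/V)^{p-\vartheta}\le\eta^\vartheta\big(V^{-g-1}+\eta V^{-g-2}\big),$$
because $0\le p-\vartheta\le1$. Hence the contribution of $\eta V^{-3}$ vanishes as $\eta\searrow0$.
\end{proof}

\subsection{Kolmogorov PDE}

Fix $\Lambda$ and $f\in\cB_\Lambda$ with $\|f\|\le1$. For the process \eqref{reg} started at $v$ we define
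$$u^\eta(t,v)=\E\big[\tau_{X_{T-t}}f\big]\in\cB_\Lambda,\qquad u=u^0,$$
so that $\E[f(X_T)]=u(0,v_0)(0)$. We use the notation
$$y_i=\sqrt{v_i},\quad r=r(v)=\min\{1,y_1,\dots,y_d\},\quad\partial_i=\partial_{v_i},\quad D_i=2y_i\partial_i=\partial_{y_i},\quad D_{d+i}=y_i\partial_{x_i}.$$
For a multi-index $\beta\in\mathbb N_0^d$ we set $D^\beta=D_1^{\beta_1}\cdots D_d^{\beta_d}$. The generator of \eqref{norm}, with coefficients evaluated at $v$, is
\begin{equation}\label{gen}
\cL_v=2\sum_i\nu_i\partial_i+\sum_{i,j}a_{ij}(v)\,\cG_{ij},\qquad a_{ij}(v)=\sqrt{v_iv_j},
\end{equation}
where the operators
$$\cG_{ij}=2\rho_{ij}\partial_i\partial_j+2\Gamma_{i,d+j}\partial_i\partial_{x_j}+\tfrac12\Gamma_{d+i,d+j}\partial_{x_i}\partial_{x_j}-\one_{\{i=j\}}(\kappa_i\partial_i+b_i\partial_{x_i})$$
have constant coefficients. The generator for \eqref{reg} is $\cL^\eta_v=\cL_v+\sum_i(2\eta/v_i)\partial_i$.

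We write $g\prec\phi$ if there is an exponent $K$ such that, for all $\varepsilon>0$ and $m\in\mathbb N$,
\begin{equation}\label{prec}
\|g(t,v)\|\le C_{\varepsilon,m}\,\frac{\big(\Lambda(1+|v|)\big)^K}{\big(1+\Lambda(T-t)\big)^m}\;r^{-\varepsilon}\,\phi(v).
\end{equation}
It is important that $K$ does not depend on $\varepsilon$ and $m$. This relation is preserved when $g$ is differentiated in $x$ or multiplied by a polynomial in $y$.

\begin{proposition}\label{prop:PDE}
Let $\gamma=0$, or assume \eqref{C} and let $\gamma=1$. The function $u$ is smooth on $[0,T]\times(0,\infty)^d$ and solves $(\partial_t+\cL_v)u=0$, $u(T,\cdot)=f$. The vector $\mathbf u=(u,\partial_1u,\dots,\partial_du)$ satisfies
$$\mathbf u\prec1,\qquad D^\beta\mathbf u\prec r^{\gamma-|\beta|}\quad\text{for each }|\beta|\ge1 .$$
\end{proposition}

For the proof we need an interior gradient estimate. The operator $\cH=\frac12\sum_{i,j\le d}\rho_{ij}D_iD_j$ is elliptic and has constant coefficients in $y$. Let $Q_s(t,y)=[t,t+s^2]\times\{y':|y'-y|\le s\}$.

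\begin{lemma}\label{lem:grad}
Let $g$ be a smooth $\cB_\Lambda^{d+1}$-valued function on $Q=Q_s(t,y)\cap\{t'\le T\}$. If $t+s^2>T$, assume that $g(T,\cdot)=0$. If $\|(\partial_t+\cH)g\|\le s^{-1}\|\nabla_yg\|+F$ on $Q$ for a constant $F$, then
$$\|\nabla_yg(t,y)\|\le C\Big(s^{-1}\sup_Q\|g\|+sF\Big).$$
\end{lemma}

\begin{proof}
Extend $g$ by zero beyond $T$. Without the term $s^{-1}\|\nabla_yg\|$ this is the classical estimate for the heat equation, applied to each component and each $x$. In general, let $\delta(P)\le s$ be the largest radius with $Q_{\delta(P)}(P)\subset Q_s(t,y)$, and let $\Phi=\sup_{P\in Q}\delta(P)\|\nabla_yg(P)\|<\infty$. For $\lambda\le1/2$ we have $\delta\ge\delta(P)/2$ on $Q_{\lambda\delta(P)}(P)$. The classical estimate on these cylinders gives $\Phi\le C(\lambda^{-1}\sup_Q\|g\|+\lambda\Phi+s^2F)$. Choose $\lambda$ with $C\lambda\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PDE}]
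\emph{Step 1: first and mixed derivatives.} Let $\eta>0$. By the smoothness of the flow, $u^\eta$ is smooth, its derivatives grow polynomially in $|v|+1/r$, and $(\partial_t+\cL^\eta_v)u^\eta=0$. By \eqref{cond} we have $u^\eta=\E[\tau_{X'}G_Af]$, with all processes taken at time $T-t$. The pair $(X'^{\,i},A^i)$ depends on $v$ only through $v_i$. Hence, for $i\ne j$,
$$\|u^\eta\|\le\E[\Theta],\qquad\|\partial_iu^\eta\|\le C\Lambda^2\,\E\big[\Theta|I^i|\big],\qquad\|\partial_i\partial_ju^\eta\|\le C\Lambda^4\,\E\big[\Theta|I^i||I^j|\big].$$
H\"older's inequality and Lemmas \ref{lem:CIR} and \ref{lem:flow} give, uniformly in $\eta$,
\begin{equation}\label{first}
\mathbf u^\eta\prec1,\qquad\text{and under \eqref{C}}\qquad D_j\partial_iu^\eta\prec1\quad(i\ne j,\ i,j\le d).
\end{equation}

\emph{Step 2: interior estimates.} Fix $i$ and define
$$\cP=\sum_{l\notin\{i,d+i\}}\Gamma_{il}D_l,\qquad\cP'=\sum_{l\notin\{i,d+i\}}\Gamma_{d+i,l}D_l,\qquad\cQ=2\partial_i\cP+\partial_{x_i}\cP' ,$$
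where $l$ runs up to $2d$. The coefficients of $\cQ$ and of $\cL_v-v_i\cG_{ii}-y_i\cQ$ do not depend on $v_i$. So $w=\partial_iu^\eta$ solves
\begin{equation}\label{eqw}
(\partial_t+\cL^\eta_v)w+\cG_{ii}u^\eta+\frac1{2y_i}\cQ u^\eta-\frac{2\eta}{v_i^2}w=0 .
\end{equation}
Note that $2v_i\partial_i^2=\frac12D_i^2-\frac1{2y_i}D_i$ and $2\partial_i^2u^\eta=D_iw/y_i$. In the variable $y$ we thus obtain a system
\begin{equation}\label{system}
(\partial_t+\cH)\mathbf u^\eta=\sum_{j=1}^d\cM_jD_j\mathbf u^\eta+\cM_0\mathbf u^\eta .
\end{equation}
Each entry of the matrices $\cM_j$ is a sum of terms of the following kind: a polynomial in $y$ and $\partial_x$ of degree at most two in each, multiplied by $1$, $y_i^{-1}$, $\eta y_i^{-3}$ or $\eta y_i^{-4}$. In every region $\{\eta\le C_0r^3\}$ with fixed $C_0$ we therefore have
$$\|D^\beta\cM_j\|\le C\Lambda^2(1+|v|)\,r^{-1-|\beta|}.$$

We apply Lemma \ref{lem:grad} with $s=cr/(\Lambda^2(1+|v|))$ and small $c$. On such a cylinder, $r$, $1+|v|$ and $1+\Lambda(T-t)$ vary by bounded factors. First take $g=\mathbf u^\eta$, or $g=\mathbf u^\eta-(f,0,\dots,0)$ if $t+s^2>T$; in the latter case $\Lambda(T-t)\le1$. This gives $D_j\mathbf u^\eta\prec r^{-1}$ for $j\le d$.

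Next let $\gamma\in\{0,1\}$ and $n\ge1$, and suppose that $D^\beta\mathbf u^\eta\prec r^{\gamma-|\beta|}$ for $1\le|\beta|\le n$. For $|\beta|=n$ the function $g=D^\beta\mathbf u^\eta$ vanishes at $t=T$. By \eqref{system} and the Leibniz rule,
$$(\partial_t+\cH)g-\sum_j\cM_jD_jg\prec r^{\gamma-n-2}.$$
Lemma \ref{lem:grad} gives $\nabla_yg\prec r^{\gamma-n-1}$, which is the hypothesis for $n+1$.

With $\gamma=0$, this induction bounds all derivatives of $u^\eta$ on compact sets, uniformly for small $\eta$. Time derivatives are controlled by the equation. By Lemma \ref{lem:CIR} we have $\|u^\eta-u\|\le C\Lambda\,\E|X^\eta_{T-t}-X^0_{T-t}|\to0$. By interpolation all derivatives converge locally uniformly. This proves the proposition for $\gamma=0$.

\emph{Step 3: pure second derivatives.} Assume \eqref{C}, let $\eta>0$ and put $q=\partial_i^2u^\eta$. Differentiating \eqref{eqw} once more gives
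$$(\partial_t+\cL^\eta_v)q+\frac2{y_i}\sum_{l=1}^{2d}\Gamma_{il}D_lq+2\Gamma_{i,d+i}\,\partial_{x_i}q-\Big(2\kappa_i+\frac{4\eta}{v_i^2}\Big)q=-F,$$
where
$$F=\partial_{x_i}^2w-2b_i\partial_{x_i}w+\frac{\partial_{x_i}\cP'w}{y_i}-\frac{2\cP w+\partial_{x_i}\cP'u^\eta}{4y_i^3}+\frac{4\eta}{v_i^3}w .$$
The operators $\cP$ and $\cP'$ do not contain $D_i$. So \eqref{first} yields $F\prec v_i^{-3/2}+\eta v_i^{-3}$ on the whole orthant.

Let $\Xi_s$ be obtained from $X_s$ by adding $2\Gamma_{i,d+i}\,s$ to the $i$-th coordinate. We apply It\^o's formula to $M^i_s\,\tau_{\Xi_s}q(t+s,V_s)$. The covariation of the two factors produces the term $\frac2{y_i}\sum_l\Gamma_{il}D_lq$. The stochastic integrals are martingales, because all moments are finite for $\eta>0$. Since $q(T,\cdot)=0$, we obtain
$$q(t,v)=\int_0^{T-t}\E\big[M^i_s\,\tau_{\Xi_s}F(t+s,V_s)\big]ds .$$
By \eqref{cond} the norm of the integrand is at most $\E[\Theta_sM^i_s\|F(t+s,V_s)\|]$.

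Take $\varepsilon$ and $p$ from Lemma \ref{lem:flow}, and let $p'$ be the conjugate exponent. We use \eqref{prec} for $F$ with an $\varepsilon'\le\varepsilon$ such that $3p'\varepsilon'<2\nu$. Lemma \ref{lem:CIR} bounds the $L^{3p'}$-norms of $\Theta_s$, $(1+|V_s|)^K$ and $r(V_s)^{-\varepsilon'}$. Moreover, $(1+\Lambda s)(1+\Lambda(T-t-s))\ge1+\Lambda(T-t)$. Hence
$$\|q(t,v)\|\le C\,\frac{(\Lambda(1+|v|))^K}{(1+\Lambda(T-t))^m}\,r^{-\varepsilon}\int_0^T\big\|M^i_s\big((V^i_s)^{-3/2}+\eta(V^i_s)^{-3}\big)\big\|_p\,ds .$$
Letting $\eta\searrow0$ and using Lemma \ref{lem:flow} (iii), we get $\partial_i^2u\prec1/y_i$. Together with \eqref{first} this shows that $D_j\mathbf u\prec1$ for all $j\le d$. The induction of Step 2, now with $\eta=0$ and $\gamma=1$, completes the proof.
\end{proof}

\subsection{Properties of the discretization schemes}

From now on $N$ is large, which is no restriction since $e(N)\le2$. We set
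$$L=\log(1/h),\qquad\ell=hL^4,\qquad\Omega_k=\Big\{\max_{j<k}\,\sup_{t\in[t_j,t_{j+1}]}|W_t-W_{t_j}|<\sqrt h\,L\Big\},$$
where $\Omega_0$ is the whole space. Gaussian tail bounds give $\PP(\Omega_N^c)\le C_mh^m$ for all $m$. For $v\ge0$, $w\in\R$ and $\kappa_ih\le1/2$ we have $(1-\kappa_ih)v+2\sqrt v\,w\ge-2w^2$. A negative component of the scheme increases by $2\nu_ih$ in the next step. Therefore
\begin{equation}\label{neg}
(v^i_k)^-\le2\max_{j<k}|W^i_{t_{j+1}}-W^i_{t_j}|^2,\qquad\text{and}\qquad(v^i_k)^-\le2hL^2\le\ell/2\quad\text{on }\Omega_k .
\end{equation}

\begin{lemma}\label{lem:scheme}
Let $q\ge1$, $m\in\mathbb N$ and $0<\vartheta<\nu$. All three schemes satisfy, uniformly in $k\le N$,
\begin{itemize}
\item[(i)] $\|v_k\|_q+\|x_k\|_q\le C$,
\item[(ii)] $\E\big[((v^i_k)^++\ell)^{-\vartheta}\big]\le C$,
\item[(iii)] $\|\Theta^N_k\|_q\le C\Lambda^{-m}$ if $t_k\ge T/2$.
\end{itemize}
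The FTE scheme also satisfies
\begin{itemize}
\item[(iv)] $h\sum_{k<N}\PP(0\le v^i_k\le\ell L^2)\ge c\,h^{\nu_i}L^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$. Part (i) is the usual moment bound for coefficients of linear growth, since $|\pi(z)|\le|z|$.

(ii) For $1\le\lambda\le1/\ell$ define $\lambda_0=\lambda$ and $\lambda_{j+1}=\lambda_j(1-\kappa h-2\lambda_jh)$. This sequence is positive and decreasing. Since $\pi(z)\ge z$, the Gaussian Laplace transform gives
\begin{equation}\label{rec}
\E\big[e^{-\lambda_jv_{n+1}}\,\big|\,\mathcal F_{t_n}\big]\le\exp\big(-2\nu\lambda_jh-\lambda_{j+1}v_n+(\lambda_j-\lambda_{j+1})v_n^-\big),
\end{equation}
with equality for FTE. We iterate this bound, use \eqref{neg} and note that $\sum_j(\lambda_j-\lambda_{j+1})\ell\le1$. This gives
$$\E\big[\one_{\Omega_k}e^{-\lambda v_k}\big]\le\exp\Big(1-2\nu h\sum_{j<k}\lambda_j-\lambda_kv_0\Big).$$
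Fix $\vartheta'\in(\vartheta,\nu)$. Since $\lambda_jh\le L^{-4}$, we have $\vartheta'\log(\lambda_j/\lambda_{j+1})\le\nu(\kappa h+2\lambda_jh)$ for large $N$. So the right-hand side is at most $C(\lambda_k/\lambda)^{\vartheta'}e^{-\lambda_kv_0}\le C\lambda^{-\vartheta'}$. It follows that $\PP(v_k\le z)\le Cz^{\vartheta'}$ for all $z\ge\ell$, which implies (ii).

(iii) Let $0<s\le T/2\le t_k$. If $A^N_k<sv_0/2$, then $v_j<v_0/2$ for some $j$ with $t_j<s$. We have
$$v_j\ge v_0-\kappa h\sum_{n<j}v_n^++2\sum_{n<j}\sqrt{v_n^+}\,(W_{t_{n+1}}-W_{t_n}).$$
By (i) and the Burkholder--Davis--Gundy inequality, this event has probability at most $C_ns^n$ for every $n$. So all negative moments of $A^N_k$ are bounded, and Lemma \ref{lem:LP} applies.

(iv) Take $\lambda=1/\ell$ and $t_k\in[T/4,T/2]$. We have $1/\lambda_{j+1}\ge1/\lambda_j+2h$, and thus $\lambda_j\le1/(\ell+2t_j)$. Equality in \eqref{rec} gives
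$$\E\big[e^{-v_k/\ell}\big]\ge\exp\Big(-2\nu h\sum_{j<k}\lambda_j-\lambda_kv_0\Big)\ge c\,\ell^\nu .$$
By \eqref{neg} we have $\E[e^{-2v_k/\ell}]\le CN$. So $\Omega_k^c$ contributes $O(h^m)$ to the expectation for every $m$. The same is true for the event $\{v_k>\ell L^2\}$. On $\Omega_k$ the integrand is at most $e^{1/2}$. Hence $\PP(\Omega_k\cap\{v_k\le\ell L^2\})\ge ch^\nu$.

From a value in $[-2hL^2,0)$ the scheme enters $[0,2\nu h)$ within $n=\lceil L^2/\nu\rceil$ steps. Thus $\sum_{j=k}^{k+n}\PP(0\le v_j\le\ell L^2)\ge ch^\nu$. Summation over $k$ gives (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:all}}

Let $\gamma$ be as in Proposition \ref{prop:PDE}, and let $f\in\cB_\Lambda$ with $\|f\|\le1$. If $\Lambda>1/h$, then \eqref{cond} and Lemmas \ref{lem:CIR} and \ref{lem:scheme} give
\begin{equation}\label{high}
|\E[f(x_N)]|+|\E[f(X_T)]|\le C\Lambda^{-3}\le Ch^2\Lambda^{-1}.
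\end{equation}
So let $\Lambda\le1/h$. The function $u$ is not defined for negative variances. We therefore evaluate it at $z_k=v_k+\ell$, where $\ell$ is added to each coordinate. To compensate for this shift we use
$$\tilde u=u-\ell\,\partial u,\qquad\partial=\partial_1+\dots+\partial_d .$$
We have $\tilde u(T,\cdot)=f$. Taylor's formula and Proposition \ref{prop:PDE} give $\|\tilde u(0,z_0)-u(0,v_0)\|\le C\ell^2\Lambda^{-1}$. Since $\PP(\Omega_N^c)\le Ch^3\le Ch^2\Lambda^{-1}$, telescoping yields
\begin{equation}\label{tele}
\E[f(x_N)]-\E[f(X_T)]=\sum_{k=0}^{N-1}\E\big[\one_{\Omega_k}\,\cE_k(z_k)(x_k)\big]+O(\ell^2\Lambda^{-1}).
\end{equation}
The local error $\cE_k(z)\in\cB_\Lambda$ is defined for $z=v+\ell\in[\ell/2,\infty)^d$ by
$$\cE_k(z)=\E\Big[\one_{\Omega_1}\tau_{\xi_h}\tilde u\big(t_{k+1},\pi(Z_h-\ell)+\ell\big)\Big]-\tilde u(t_k,z),$$
where $\pi$ acts on each coordinate and
$$Z^i_s=z_i+(2\nu_i-\kappa_iv_i^+)s+2\sqrt{v_i^+}\,W^i_s,\qquad\xi^i_s=-b_iv_i^+s+\sqrt{v_i^+}\,B^i_s .$$

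\subsection{The local error}\label{sec:local}

In this subsection $y_i=\sqrt{z_i}$ and $r=r(z)$, and $\prec$ refers to the point $(t_k,z)$. Note that $r^2\ge\ell/2$ and $0\le z_i-v_i^+\le\ell$. We will show that FTE satisfies
\begin{equation}\label{local}
\cE_k(z)\prec h^2r^{\gamma-2}+h\,\ell^{3/2}r^{\gamma-3}.
\end{equation}

Let $\varsigma=h\wedge\inf\{s:|W_s|=\sqrt hL\}$ and $\zeta_s=(1+|z|)(\sqrt h+|W_s|+|B_s|)$. Since $z_i\ge hL^4/2$, we have for $s\le\varsigma$ and large $N$
\begin{equation}\label{incr}
|Z^i_s-z_i|\le\frac{z_i}2,\qquad|Z^i_s-z_i|\le Cy_i\zeta_s,\qquad\big|\sqrt{Z^i_s}-y_i\big|+|\xi_s|\le C\zeta_s .
\end{equation}
Together with $\Lambda h\le1$, the first bound shows that the weight in \eqref{prec} changes only by a bounded factor up to time $\varsigma$. On $\Omega_1$ we have $\varsigma=h$. So It\^o's formula gives
$$\cE_k(z)=\int_0^h\E\Big[\one_{\{s<\varsigma\}}\tau_{\xi_s}\big((\partial_t+\cL_{v^+})\tilde u\big)(t_k+s,Z_s)\Big]ds-\E\big[\one_{\Omega_1^c}\tau_{\xi_\varsigma}\tilde u(t_k+\varsigma,Z_\varsigma)\big].$$
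The last term is $\prec h^3$. By the Kolmogorov PDE and its derivative with respect to $\partial$, the function $(\partial_t+\cL_{v^+})\tilde u$ at the point $(t,Z)$ equals the sum over $i,j$ of
\begin{equation}\label{three}
\big[a(z)-a(Z)\big]g+\big[a(v^+)-a(z)+\ell\,\partial a(Z)\big]g-\ell\big[a(v^+)-a(Z)\big]\partial g .
\end{equation}
Here $a=a_{ij}$ and $g=\cG_{ij}u$, and $g$ and $\partial g$ are evaluated at $(t,Z)$.

Fix $i,j$ and set $\bar y=y_i+y_j$. We can write $\partial_i\partial_ju$ both as $D_j\partial_iu/(2y_j)$ and as $D_i\partial_ju/(2y_i)$. So Proposition \ref{prop:PDE} gives, for $n\le d$,
\begin{equation}\label{gb}
\bar y\,g\prec r^{\gamma-1},\qquad\bar y\,D_ng\prec r^{\gamma-2},\qquad\bar y\,\partial g\prec r^{\gamma-3}.
\end{equation}
On the box $\prod_n[z_n/2,3z_n/2]$ we also have
\begin{equation}\label{ab}
|\partial_na|\le C\frac{\bar y}{y_n},\qquad|\partial_n\partial_la|\le C\frac{\bar y}{r\,y_ny_l}.
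\end{equation}

\subsubsection{The first term}

Let $t=t_k+s$. By \eqref{incr} and \eqref{ab} we have $|a(Z_s)-a(z)|\le C\bar y\zeta_s$ for $s<\varsigma$. By \eqref{incr}, \eqref{gb} and Bernstein's inequality,
$$\bar y\,\big(\tau_{\xi_s}g(t,Z_s)-g(t,z)\big)\prec\zeta_s\,r^{\gamma-2}.$$
Since $\E[\zeta_s^2]\le C(1+|z|)^2h$, we may replace $\tau_{\xi_s}g(t,Z_s)$ by $g(t,z)$ in the expectation, at a cost $\prec hr^{\gamma-2}$. By symmetry, $\E[\one_{\{s<\varsigma\}}W_s]=0$. A second-order Taylor expansion with \eqref{incr} and \eqref{ab} therefore yields
$$\big|\E\big[\one_{\{s<\varsigma\}}(a(Z_s)-a(z))\big]\big|\le C(1+|z|)^2\,h\,\bar y/r .$$
Hence the first term of \eqref{three} contributes $\prec h^2r^{\gamma-2}$ to $\cE_k(z)$.

\subsubsection{The second term}

We claim that
$$|a(v^+)-a(z)+\ell\,\partial a(z)|\le C\bar y\,\ell^{3/2}r^{-2}.$$
If $r^2\ge2\ell$, then $v^+=z-\ell$, and Taylor's formula gives the bound $C\bar y\ell^2r^{-3}$. If $r^2<2\ell$, then both $|a(v^+)-a(z)|$ and $\ell|\partial a(z)|$ are at most $C\bar y\sqrt\ell$. The claim follows in both cases. Moreover, $\ell|\partial a(Z_s)-\partial a(z)|\le C\bar y\,\ell\zeta_sr^{-2}$. By \eqref{gb}, the second term contributes $\prec h\ell^{3/2}r^{\gamma-3}$.

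\subsubsection{The third term}

We have $|a(v^+)-a(Z_s)|\le C\bar y(\sqrt\ell+\zeta_s)$. By \eqref{gb}, the third term also contributes $\prec h\ell^{3/2}r^{\gamma-3}$. This proves \eqref{local}.

\subsubsection{Symmetrization and absorption}

For SE and AE the map $\pi$ changes the $i$-th coordinate only if $Z^i_h<\ell$. On $\Omega_1$ this forces $z_i<2\ell$, and the coordinate moves within $[\ell/4,2\ell]$. Since $\partial_i\tilde u\prec1+\ell r^{-2}\le3$, the estimate \eqref{local} holds for these schemes with the additional term $\ell\,\one_{\{r^2<2\ell\}}$.

\subsection{The conclusion}

Let $0<\vartheta<\nu$ and $r_k=r(z_k)$. On $\Omega_k$ we have $z_k^i\ge((v^i_k)^++\ell)/2$. By Lemma \ref{lem:scheme} (ii) there are $\varepsilon>0$ and $p>1$ with $\|\one_{\Omega_k}r_k^{-2\vartheta-\varepsilon}\|_p\le C$. Since $\ell/2\le r_k^2\le1$ on $\Omega_k$, it follows that
\begin{equation}\label{rk}
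\big\|\one_{\Omega_k}r_k^{-2\lambda-\varepsilon}\big\|_p\le C\ell^{-(\lambda-\vartheta)^+}\quad(\lambda\ge0),\qquad\big\|\one_{\Omega_k\cap\{r_k^2<2\ell\}}\,r_k^{-\varepsilon}\big\|_p\le C\ell^\vartheta .
\end{equation}
By \eqref{cond}, the $k$-th summand in \eqref{tele} is bounded in modulus by $\E[\one_{\Omega_k}\Theta^N_k\|\cE_k(z_k)\|]$. For all $k$, $q$ and $m$ we have
$$\big(1+\Lambda(T-t_k)\big)^{-m}\,\|\Theta^N_k\|_q\le C\Lambda^{-m}.$$
For $t_k<T/2$ this follows from $\Theta^N_k\le1$, and otherwise from Lemma \ref{lem:scheme} (iii). We choose $m=K+1$, where $K$ is the exponent in \eqref{prec} that belongs to \eqref{local}. Put $\alpha'=\vartheta+\gamma/2$. H\"older's inequality, Lemma \ref{lem:scheme} (i) and \eqref{rk} give for FTE
\begin{equation}\label{final}
\big|\E[f(x_N)]-\E[f(X_T)]\big|\le\frac C\Lambda\Big(h\,\ell^{\min\{0,\alpha'-1\}}+\ell^{\min\{3/2,\alpha'\}}\Big).
\end{equation}
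For SE and AE the term $L^4\ell^\vartheta$ has to be added in the bracket. By \eqref{high} these bounds hold for all $\Lambda$.

Now let $f$ be measurable with $\|f\|\le1$. Given $(W,B')$, both $X_T$ and $x_N$ are non-degenerate Gaussian vectors, so their laws have densities. By Lemma \ref{lem:LP} (i), the error for $f$ is the sum of the errors for the $f_\Lambda$. Since $\sum_\Lambda\Lambda^{-1}=2$, we conclude that $e(N)$ is at most a constant times the bracket in \eqref{final}.

Recall that $\ell=h\log^4(1/h)$. If $\nu+\gamma/2>1$, we can choose $\alpha'>1$, and the bracket is $O(h)$. Otherwise a suitable choice of $\vartheta$ makes it $o(h^\alpha)$ for any given $\alpha<\nu+\gamma/2$. With $\gamma=1$ we obtain the rates in Theorem \ref{thm:main}, because \eqref{C} holds whenever $\nu>1/2$. With $\gamma=0$ the additional term $L^4\ell^\vartheta$ obeys the same bounds, and Proposition \ref{prop:all} follows.

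\subsection{The leading error term}

It remains to prove that the limit in Theorem \ref{thm:main} (i) exists. By \eqref{final} and dominated convergence in $\Lambda$, it suffices to consider a fixed $f\in\cB_\Lambda$. Define the continuous function
$$\Psi(t,z)=\frac12\sum_{i,j}\cL_z\Big[\big(a_{ij}(z)-a_{ij}(\cdot)\big)\,\cG_{ij}u(t,\cdot)\Big](z).$$
Let $z$ range over a compact subset of $(0,\infty)^d$. The second and third terms of \eqref{three} contribute $O(h\ell^{3/2})=o(h^2)$ to $\cE_k(z)$. The first term vanishes at $Z=z$, so by It\^o's formula it contributes $h^2\Psi(t_k,z)+o(h^2)$. Both estimates are uniform in $k$ and $z$.

By \cite[Theorem 1.1 and Proposition 1.2]{MN2}, applied to each asset, FTE satisfies
$$\max_{k\le N}\E\big[|x_k-X_{t_k}|+|v_k^+-V_{t_k}|\big]\to0 .$$
Fix $t<T$ and let $k=\lfloor t/h\rfloor$. Since $V_t\in(0,\infty)^d$ almost surely, we get
$$h^{-2}\one_{\Omega_k}\cE_k(z_k)(x_k)\to\Psi(t,V_t)(X_t)\quad\text{in probability}.$$
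By \eqref{local} and \eqref{rk} with $\vartheta>1/2$, these random variables are bounded in some $L^{q}$ with $q>1$, uniformly in $t$ and $N$. So \eqref{tele} yields
$$\lim_{N\to\infty}N\big(\E[f(x_N)]-\E[f(X_T)]\big)=T\int_0^T\E\big[\Psi(t,V_t)(X_t)\big]dt .$$
This finishes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:lower}}

Since $\rho_{12}=0$, the upper bound is contained in Theorem \ref{thm:main} (ii). For the lower bound we keep the normalization \eqref{norm}. In this section $V$ denotes one of the two variance processes and $v_k$ its FTE approximation. Let
$$m(t)=\E\big[\sqrt{V_t}\big],\qquad m_k=\E\big[\sqrt{v_k^+}\big].$$
By the independence assumptions,
\begin{equation}\label{cov}
\operatorname{Cov}(x^1_N,x^2_N)-\operatorname{Cov}(X^1_T,X^2_T)=\varrho\,\Big(h\sum_{k<N}m_k^2-\int_0^Tm(t)^2dt\Big).
\end{equation}
We will show that the scheme systematically underestimates $m$.

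\subsection{Two fractional moments}

\begin{lemma}\label{lem:frac}
Let $0<\vartheta<\nu<1/2$. The function $m$ is positive and Lipschitz continuous on $[0,T]$. Uniformly in $n\le N$,
$$|m_n-m(t_n)|\le C\ell^{\vartheta+1/2},\qquad\big|\E[(v_n^+)^{3/2}]-\E[V_{t_n}^{3/2}]\big|\le C\ell .$$
\end{lemma}

\begin{proof}
For $a\in\{1/2,3/2\}$ let $\phi(s,v)=\E[V_s^a\mid V_0=v]$. We use the representation
$$z^a=c_a\int_0^\infty\big(e^{-\lambda z}-1+\lambda z\one_{\{a>1\}}\big)\lambda^{-1-a}d\lambda,\qquad c_a\in\R .$$
Differentiating the Laplace transform in \eqref{laplace} $j$ times in $v$ multiplies it by $(-\lambda e^{-\kappa s})^j$ and replaces $\nu$ by $\nu+j$. So $\partial_v^j\phi$ is a constant multiple of $e^{-j\kappa s}\E[\tilde V_s^{a-j}]$, where $\tilde V$ has Feller index $\nu+j$. The bound in \eqref{laplace}, or Jensen's inequality if $a>j$, gives
$$|\partial_v^j\phi(s,v)|\le C(v+s)^{a-j},\qquad j=1,2,3 .$$
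Like the Laplace transform, $\phi$ solves $\partial_s\phi=2\nu\partial_v\phi+vg$, where $g=2\partial_v^2\phi-\kappa\partial_v\phi$. At $v=v_0$ this shows that $m$ is Lipschitz continuous. Its positivity is clear.

We now telescope $\E[\one_{\Omega_k}\phi(t_n-t_k,z_k)]$ over $k\le n$ and stop each step at $\varsigma$, as in Subsection \ref{sec:local}. The integrand of the local error is $(v^+-Z_s)\,g(t_n-t_k-s,Z_s)$. Omitting the time argument, we split it as
$$(v^+-z)g(Z_s)+(z-Z_s)g(z)+(z-Z_s)\big(g(Z_s)-g(z)\big).$$
We have $|v^+-z|\le\ell$, $|\E[\one_{\{s<\varsigma\}}(Z_s-z)]|\le C(1+z)h$ and $\E[(Z_s-z)^2]\le C(1+z)zh$. So the local error is at most $Ch\ell(1+z)^2(z+t_n-t_{k+1})^{a-2}$, apart from the negligible contribution of $\Omega_1^c$. By Lemma \ref{lem:scheme} (i) and (ii), the total error is at most
$$C\ell\,h\sum_{j<N}(\ell+t_j)^{\vartheta+a-2}.$$
This is $O(\ell^{\vartheta+1/2})$ for $a=1/2$ and $O(\ell)$ for $a=3/2$.

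Finally we remove the shift. We have $|\phi(t_n,z_0)-\phi(t_n,v_0)|\le C\ell$, and on $\Omega_n$ we have $|z_n^a-(v_n^+)^a|\le C\ell(v_n^++\ell)^{a-1}$. By Lemma \ref{lem:scheme} these terms, and the contribution of $\Omega_n^c$, obey the same bounds.
\end{proof}

\subsection{A one-step inequality}

For $\kappa=0$ the generator of the CIR process maps $z^{3/2}$ to $(3\nu+3/2)\sqrt z$. The next lemma shows that an Euler step increases a shifted version of $z^{3/2}$ by more than this amount. Let $\mathcal N$ be a standard normal random variable.

\begin{lemma}\label{lem:step}
There are absolute constants $\nu_*\in(0,1/2)$, $c_1\ge10$ and $c_2>0$ with the following property. For $\nu\in[\nu_*,1/2]$ the function $\psi_0(z)=((z+c_1-2\nu)^+)^{3/2}$ satisfies, for all $z\in\R$,
$$\E\big[\psi_0\big(z+2\nu+2\sqrt{z^+}\,\mathcal N\big)\big]\ge\psi_0(z)+\Big(3\nu+\frac32\Big)\sqrt{z^+}+\frac{c_2\one_{\{z\ge0\}}}{\sqrt{z^++c_1}} .$$
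\end{lemma}

\begin{proof}
For $z<0$ this holds because $\psi_0$ is non-decreasing. The binomial expansion gives
$$\E\big[((1+\sqrt s\,\mathcal N)^+)^{3/2}\big]=1+\frac38s+\frac9{128}s^2+O(s^3),\qquad s\searrow0 .$$
Choose $c_1\ge10$ such that this expectation is at least $1+3s/8+s^2/16$ for $0\le s\le1/c_1$. Let $z\ge0$ and $w=z+c_1$. Then $s=4z/w^2\le1/c_1$, and so
$$\E\big[\psi_0(z+2\nu+2\sqrt z\,\mathcal N)\big]\ge w^{3/2}+\frac32zw^{-1/2}+z^2w^{-5/2}.$$
The inequality $(1-x)^{3/2}\le(1-x)(1-x/2)$ on $[0,1]$ gives $\psi_0(z)\le w^{3/2}-3\nu w^{1/2}+2\nu^2w^{-1/2}$. Put $t=\sqrt{z/w}\in[0,1)$, so that $1/w=(1-t^2)/c_1$. Then
\begin{align*}
&\E\big[\psi_0(z+2\nu+2\sqrt z\,\mathcal N)\big]-\psi_0(z)-\Big(3\nu+\frac32\Big)\sqrt z\\
&\qquad\ge\sqrt w\,(1-t)\Big[3\nu-\frac32t+\frac{(t^4-2\nu^2)(1+t)}{c_1}\Big].
\end{align*}
For $\nu=1/2$ the bracket is positive on $[0,1]$. Indeed, for $t\ge0.9$ we have $t^4>1/2$, and for $t\le0.9$ the bracket is at least $0.15-1/c_1$. By continuity it has a positive lower bound for $t\in[0,1]$ and $\nu$ in some interval $[\nu_*,1/2]$. Since $\sqrt w\,(1-t)\ge c_1/(2\sqrt w)$, the lemma follows.
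\end{proof}

\subsection{The conclusion}

Let $\nu\in[\nu_*,1/2)$, $c_3=3\nu+3/2$ and $\psi(v)=h^{3/2}\psi_0(v/h)$. Write $v_{k+1}=v^\circ-\kappa hv_k^+$, where $v^\circ$ is the Euler step without the term containing $\kappa$. Convexity gives
$$\psi(v_{k+1})\ge\psi(v^\circ)-\kappa hv_k^+\psi'(v^\circ).$$
If $v_k\ge0$, then $v^\circ\ge-(W_{t_{k+1}}-W_{t_k})^2$, and so $\E[(v^\circ)^+\mid v_k]\le v_k+Ch$. Jensen's inequality yields
$$v_k^+\,\E[\psi'(v^\circ)\mid v_k]\le\frac32v_k^+\sqrt{v_k^++Ch}\le\frac32\psi(v_k)+Ch\sqrt{v_k^+}.$$
We apply Lemma \ref{lem:step} with $z=v_k/h$ and take expectations. With $p_k=\PP(0\le v_k\le\ell L^2)$ and $\ell L^2=hL^6$ we obtain
$$\E[\psi(v_{k+1})]\ge\Big(1-\frac32\kappa h\Big)\E[\psi(v_k)]+c_3hm_k+c\,h^{3/2}L^{-3}p_k-Ch^2 .$$
For the exact process we have $\frac d{dt}\E[V_t^{3/2}]=c_3m(t)-\frac32\kappa\E[V_t^{3/2}]$. Since $m$ is Lipschitz continuous,
$$\E\big[V_{t_{k+1}}^{3/2}\big]=\Big(1-\frac32\kappa h\Big)\E\big[V_{t_k}^{3/2}\big]+c_3h\,m(t_k)+O(h^2).$$
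By Lemma \ref{lem:frac}, the differences $\delta_k=\E[\psi(v_k)]-\E[V_{t_k}^{3/2}]$ are $O(\ell)$. Subtracting the two relations gives
$$c_3h\big(m_k-m(t_k)\big)\le\delta_{k+1}-\delta_k+Ch\ell-c\,h^{3/2}L^{-3}p_k .$$
We multiply by $m(t_k)\in[c,C]$ and sum over $k$. Summation by parts shows that the terms $\delta_{k+1}-\delta_k$ contribute $O(\ell)$. With Lemma \ref{lem:scheme} (iv) we arrive at
$$h\sum_{k<N}m(t_k)\big(m_k-m(t_k)\big)\le C\ell-c\,h^{\nu+1/2}L^{-5}.$$
By Lemma \ref{lem:frac} we also have $h\sum_k(m_k-m(t_k))^2=O(\ell)$ and $h\sum_km(t_k)^2-\int_0^Tm(t)^2dt=O(h)$. Since $\nu<1/2$, it follows for large $N$ that
$$h\sum_{k<N}m_k^2-\int_0^Tm(t)^2dt\le-c\,h^{\nu+1/2}L^{-5}.$$

All moments of $x_N$ and $X_T$ are bounded. H\"older's inequality with respect to the variation of the difference of their laws therefore bounds the modulus of \eqref{cov} by $C_\varepsilon e(N)^{1-\varepsilon}$, for every $\varepsilon\in(0,1)$. Hence
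$$e(N)^{1-\varepsilon}\ge c_\varepsilon\,h^{\nu+1/2}L^{-5}$$
for all large $N$. Letting $\varepsilon\searrow0$ after taking logarithms proves Theorem \ref{thm:lower}.\qed

\end{document}
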